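# Polyconvexity and true-stress-true-strain monotonicity together do not ensure a monotone true stress

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wollner, Holzapfel and Neff showed that neither polyconvexity nor true-stress-true-strain monotonicity (TSTS-M⁺⁺) alone ensures a monotone Cauchy stress in homogeneous tests. They proposed the combination as an answer to Truesdell's Hauptproblem, and energies with both properties have since been found. We prove that *every* such energy has a non-monotone Cauchy shear stress in a shear test in which the other two shear stresses are held constant. For deformations with a single shear plane, we determine exactly which tests the combination controls. Simple shear of a sheet with traction-free faces is not among them, and we characterize the responses that can occur there. We also show that one explicit polyconvex energy with TSTS-M⁺⁺ is monotone in all tests with a single shear plane.

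## 1. Introduction

Truesdell's Hauptproblem asks for restrictions on a strain-energy function $W$ that guarantee reasonable elastic behavior. Two candidates are polyconvexity (Ball, 1976) and TSTS-M⁺⁺, which requires the Cauchy stress $\sigma$ to increase with the Hencky strain $\log V$ (Leblond, 1992; Neff et al., 2024).

Wollner et al. (2026) proved that neither suffices alone. They constructed a polyconvex energy with non-monotone true stress in uniaxial extension, and an energy with TSTS-M⁺⁺ whose true shear stress is non-monotone in simple shear. Each condition excludes the defect permitted by the other, which led them to propose imposing both. They could do so only on restricted sets of deformations.

Globally defined energies with both properties were subsequently obtained by exponentiation. They are due to Bai et al. and Xie et al.; see the account in (Bai et al., 2026, Sect. 1) and the preprint (MechanicsArXiv, no. 142). Such materials are now called *hyper-Hooke solids*. They have positive incremental Cauchy stress moduli in eight standard protocols (Bai et al., 2026, Fig. 5), which extends the coaxial results of Neff et al. (2025). Instabilities of the nominal stress under dead loads are a separate matter, cf. (Voss et al., 2026).

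We ask whether the combination meets the criterion by which each condition alone was rejected. In the tests considered here, one strain component is driven, and in every other component either the strain or the true stress is held. There are 192 such tests, of which 32 involve at most one shear plane. Our results are as follows.

1. **Every hyper-Hooke solid fails.** If $W$ is rank-one convex and satisfies TSTS-M⁺⁺, then its true shear stress is non-monotone in an isochoric shear test (Theorem 5.2). Consequently, no energy with TSTS-M⁺⁺ passes all 192 tests.
2. **Exactly 22 of the 32 plane tests are guaranteed** by TSTS-M⁺⁺ together with strict ellipticity, with or without polyconvexity. In three shear tests from the natural state, a polyconvex example shows a drop in stress by an arbitrarily large factor (Proposition 4.1, Theorem 4.2).
3. **In shear of a sheet, polyconvexity adds nothing.** On a compact interval of positive shears $\gamma$, a smooth function $s$ is the response of a hyper-Hooke solid if and only if $\sqrt{4+\gamma^2}\,s(\gamma)$ is positive with positive derivative. The same condition characterizes TSTS-M⁺⁺ alone (Theorem 4.3).
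4. **All 32 plane tests can be passed at once**, for any positive Lamé constants (Theorem 4.4).

Section 2 defines the tests, and Sect. 3 provides the energies used as examples. Plane tests are treated in Sect. 4 and the general obstruction in Sect. 5.

## 2. Isotropic hyperelasticity and homogeneous tests

Throughout, $W\in C^2(\mathrm{GL}^+(3))$ is objective and isotropic, with $W(\mathbb 1)=0$ and a stress-free reference configuration. We write
$$J=\det F,\qquad B=FF^T=V^2,\qquad X=\log V,\qquad t=\operatorname{tr}X=\log J,\qquad W(F)=\widehat W(X).$$
The Cauchy stress is $\sigma=\widehat\sigma(X)=J^{-1}\mathrm D\widehat W(X)=J^{-1}\mathrm DW(F)F^T$. TSTS-M⁺⁺ means that
$$J\langle \mathrm D\widehat\sigma(X).H,H\rangle=\mathrm D^2\widehat W[H,H]-(\operatorname{tr}H)\,\mathrm D\widehat W[H]>0\qquad\forall H\in\mathrm{Sym}(3)\setminus\{0\}.\tag{2.1}$$
It makes $\widehat\sigma$ injective with invertible derivative. It also has the following consequence.

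> **(C)** On a line $X+sH$, the energy is strictly convex in $s$ if $\operatorname{tr}H=0$, and strictly convex in $J$ otherwise. In particular $W\ge0$.

We call $W$ *strictly elliptic* if its second derivative is positive along all rank-one lines.

Let $\dot\sigma[L]$ be the stress rate caused by $\dot F=LF$. Differentiating $J\sigma=\mathrm DW\,F^T$ gives
$$J\langle\dot\sigma[L],L'\rangle=\mathrm D^2W[LF,L'F]+J\langle\sigma,\,L'L-(\operatorname{tr}L)L'\rangle .\tag{2.2}$$
Put $Q(L)=\langle\dot\sigma[L],L\rangle$. For $L$ of rank one, $L^2=(\operatorname{tr}L)L$, so strict ellipticity is equivalent to $Q(L)>0$ for all such $L$. TSTS-M⁺⁺ is equivalent to $Q(L)>0$ for all symmetric $L\ne0$, cf. (Leblond, 1992) and (Wollner et al., 2026, Eq. (1.13)).

After a rotation of the reference configuration, $F$ is upper triangular with positive diagonal. Keeping it so excludes rigid rotations, cf. (Srinivasa, 2012). Then $L$ is upper triangular, and with indices in $\{11,22,33,12,13,23\}$ we have
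$$\dot W=J\sum_\alpha\sigma_\alpha L_\alpha,\qquad \dot\sigma_\alpha=\sum_\beta M_{\alpha\beta}L_\beta ,$$
which defines a $6\times6$ matrix $M=M(F)$. Its principal submatrices are denoted by $M_I$, with $\det M_\emptyset=1$.

**Definition 2.1.** In the *test* $(\alpha,S)$, where $\alpha\notin S$, the rate $L_\alpha$ is prescribed, the stresses $\sigma_\beta$ with $\beta\in S$ are constant, and all remaining $L_\beta$ vanish. By Cramer's rule,
$$\dot\sigma_\alpha=\frac{\det M_{S\cup\{\alpha\}}}{\det M_S}\,L_\alpha .\tag{2.3}$$
The test is *passed* on a set of states if this modulus is defined and positive there.

Under TSTS-M⁺⁺, $M(\mathbb 1)$ is symmetric and positive definite. On a connected set of states containing $\mathbb 1$, a test is therefore passed if and only if both minors in (2.3) are positive throughout.

The $4\cdot2^3=32$ *plane tests* use only the indices $11,22,33,12$ and the states
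$$F=\operatorname{diag}(a,b,c)\,(\mathbb 1+\gamma\,e_1\otimes e_2),\qquad L=\operatorname{diag}\Big(\frac{\dot a}a,\frac{\dot b}b,\frac{\dot c}c\Big)+\frac ab\,\dot\gamma\;e_1\otimes e_2 .\tag{2.4}$$
Here $\sigma_{13}=\sigma_{23}=0$. Uniaxial extension is $(11,\{22,33\})$ and simple shear is $(12,\emptyset)$. Simple shear of a sheet with free faces is $(12,\{33\})$ with $\sigma_{33}=0$.

## 3. Exponentiated energies

We call $W$ *admissible* if it is smooth, polyconvex and strictly elliptic, satisfies TSTS-M⁺⁺, and has a bijective stress $\widehat\sigma$. The following use of the exponential function is known. It appears in (Neff et al., 2015) and in the hyper-Hooke constructions cited above.

**Lemma 3.1.** *Let $f(F)=\widehat f(X)$ be a smooth, strictly elliptic, convex function of $(F,J)$ with*
$$\mathrm D^2\widehat f[H,H]>\tfrac14(\operatorname{tr}H)^2\quad\forall H\neq0,\qquad \widehat f(X)/\|X\|\to\infty\quad\text{as }\|X\|\to\infty .$$
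*Let $h$ be smooth and convex on $(0,\infty)$, and let $\varepsilon>0$. If $W=h(J)+\varepsilon e^f+\mathrm{const}$ is stress-free at $\mathbb 1$, then it is admissible, and $W\to\infty$ as $\|X\|\to\infty$.*

**Proof.** Polyconvexity and strict ellipticity are inherited from $f$. The growth of $W$ follows because $h$ has an affine minorant. The expression in (2.1) equals
$$J^2h''(\operatorname{tr}H)^2+\varepsilon e^f\Big(\mathrm D^2\widehat f[H,H]-\tfrac14(\operatorname{tr}H)^2+\big(\mathrm D\widehat f[H]-\tfrac12\operatorname{tr}H\big)^2\Big)>0 .$$
By convexity, $\langle\widehat\sigma(X),X\rangle\ge h'(1)\,t+\varepsilon e^{f-t}(\widehat f(X)-\widehat f(0))$. This grows superlinearly, so $\widehat\sigma$ is onto by Brouwer's theorem. ∎

**Lemma 3.2.** *Let $2\le r\le n$ be even integers, $\varrho>0$ and $\|F\|_r=(\operatorname{tr}B^{r/2})^{1/r}$. Then*
$$f=E+\cosh t,\qquad E=J\Big(\frac{\|F\|_r}{\varrho J}\Big)^n,\tag{3.1}$$
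*satisfies the assumptions of Lemma 3.1.*

**Proof.** The term $E$ is the perspective of a convex function of $F$, and $\cosh t=\frac12(J+J^{-1})$. Hence $f$ is convex in $(F,J)$.

Along a rank-one line, $J$ is affine. If it is not constant, $\cosh t$ has positive second derivative. If it is constant, $E$ is a convex function of $B$ with positive definite gradient, and $\ddot B=2\dot F\dot F^T$. So $f$ is strictly elliptic.

Next,
$$\log E=\tfrac nr\log\operatorname{tr}e^{rX}-(n-1)t+\mathrm{const}.$$
The Hessian of $\log\operatorname{tr}e^{X}$ is positive semi-definite and vanishes only on multiples of $\mathbb 1$ (Wollner et al., 2026, Lem. 4.1). Together with $\cosh t\ge1$, this gives the Hessian bound.

Finally, $\log E\ge n\|\operatorname{dev}X\|/\sqrt6-n|t|-\mathrm{const}$. Thus $E$ grows exponentially where $\|\operatorname{dev}X\|\ge5|t|$, and $\cosh t$ does so elsewhere. ∎

## 4. True-stress monotonicity in plane tests

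### 4.1. The tests controlled by the two conditions

**Proposition 4.1.** *Let $W$ be strictly elliptic and satisfy TSTS-M⁺⁺. At all states (2.4), $\det M_I>0$ for every $I\subseteq\{11,22,33,12\}$ other than*
$$\{12,33\},\qquad\{12,22,33\},\qquad\{11,12,33\}.\tag{4.1}$$
*Hence the 22 plane tests in which neither $S$ nor $S\cup\{\alpha\}$ appears in (4.1) are passed.*

**Proof.** If $12\notin I$, the corresponding $L$ are symmetric. If $I$ is $\{12\}$, $\{11,12\}$ or $\{12,22\}$, they have rank one. In both cases $Q>0$, so $M_I$ has positive definite symmetric part and positive determinant.

Now let $I=\{11,22,12\}$ or $I=\{11,22,33,12\}$, and suppose $M_IL=0$. Then $\langle\dot\sigma,\dot X\rangle=0$, because $\dot X$ has components only in $I$. By (2.1), $\dot B=LB+BL^T=0$. Thus $F^{-1}LF$ is both skew and triangular, and $L=0$. So $\det M_I$ never vanishes, and it is positive at $\mathbb 1$.

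Eight tests have $S\cup\{\alpha\}$ in (4.1), and two further tests have $S$ in (4.1). ∎

Consider a shear test $(12,S)$ from the natural state, so that the held normal stresses vanish. For fixed $\gamma$, these stresses are a strictly monotone function of the logarithms of the free stretches. The solution is therefore unique and depends differentiably on $\gamma$. For the energies of Lemma 3.1 it exists for all $\gamma$, by minimization of $W$.

**Theorem 4.2.** *For even $n$, let*
$$W_n(F)=p_nJ-\log J+\frac1n\exp\Big(\frac{\|F\|^n}{2^nJ^{n-1}}+\frac{J+J^{-1}}2\Big)+\mathrm{const},$$
*with $p_n$ chosen so that $\sigma(\mathbb 1)=0$. Then $W_n$ is admissible. For every $K>1$ there is $\bar\gamma>2$ such that, for all large $n$,*
$$0<\sigma_{12}(\bar\gamma)<\sigma_{12}(2)/K$$
*in each of the tests $(12,\{33\})$, $(12,\{22,33\})$ and $(12,\{11,33\})$ from the natural state. In particular, each minor in (4.1) changes sign, and $W_n$ passes none of the remaining ten plane tests.*

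**Proof.** Admissibility follows from Lemmas 3.1 and 3.2 with $r=\varrho=2$. With $N=Ee^{E+\cosh t}/J$,
$$\sigma=\Big(p_n-\frac1J\Big)\mathbb 1+N\Big(\frac B{\|F\|^2}-\Big(1-\frac1n-\frac{\sinh t}{nE}\Big)\mathbb 1\Big).\tag{4.2}$$
At $F=\mathbb 1$ we have $E=(\sqrt3/2)^n\to0$, so $p_n\to1$.

By (4.2), $\sigma_{ii}=\sigma_{33}$ is equivalent to $B_{ii}=B_{33}$. For fixed $\gamma$, each test therefore reduces to the equation $\sigma_{33}=0$ on a family of states parametrized by $J$:

| $S$ | stretches | $B_{33}$ | $\Vert F\Vert^2-B_{33}$ | $B_{12}$ |
|---|---|---|---|---|
| $\{33\}$ | $a=b=1$ | $J^2$ | $2+\gamma^2$ | $\gamma$ |
| $\{22,33\}$ | $a=1,\ b=c$ | $J$ | $1+\gamma^2+J$ | $\gamma\sqrt J$ |
| $\{11,33\}$ | $b=1,\ c=a\sqrt{1+\gamma^2}$ | $J\sqrt{1+\gamma^2}$ | $1+c^2$ | $a\gamma$ |

Fix $\gamma\ge2$. In each row, $\|F\|/J$ is strictly decreasing and equals $2$ at a single $J_*>1$. Let $n\to\infty$. For $J>J_*$ we get $E\to0$ and $\sigma_{33}\to1-1/J>0$. For $J<J_*$ we get $E\to\infty$ and $\sigma_{33}\to-\infty$. Hence the solution $J_n$ tends to $J_*$. It satisfies
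$$N\Big(1-\frac1n-\frac{B_{33}}{\|F\|^2}-\frac{\sinh t}{nE}\Big)=p_n-\frac1{J_n}.$$
This equation forces $E$ to stay bounded, so $N\sinh t/(nE)\to0$. Therefore
$$\sigma_{12}(\gamma)=\frac{NB_{12}}{\|F\|^2}\;\longrightarrow\; s_*(\gamma)=\Big(1-\frac1{J_*}\Big)\frac{B_{12}}{\|F\|^2-B_{33}}\bigg|_{J=J_*}>0 .$$

In all three cases $s_*(\gamma)\to0$ as $\gamma\to\infty$. In the first row, $s_*\le1/\gamma$. In the second, $J_*\sim\gamma/2$ and $s_*\le\sqrt{J_*}/\gamma$. In the third, $B_{12}\le c$ gives $s_*\le1/c\le(1+\gamma^2)^{-1/4}$. It remains to choose $\bar\gamma$ with $s_*(\bar\gamma)<s_*(2)/K$ in all three cases. The statement about the minors follows from (2.3) and Proposition 4.1. ∎

### 4.2. The possible responses of a sheared sheet

**Theorem 4.3.** *Let $0<\gamma_0<\gamma_1$ and $s\in C^\infty([\gamma_0,\gamma_1])$. Consider simple shear with $a=b=1$ and $\sigma_{33}=0$. The following are equivalent.*

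1. *$\sigma_{12}=s$ on $[\gamma_0,\gamma_1]$ for some energy satisfying TSTS-M⁺⁺.*
2. *$\sigma_{12}=s$ on $[\gamma_0,\gamma_1]$ for some admissible energy.*
3. *$\sqrt{4+\gamma^2}\,s(\gamma)$ is positive and has positive derivative.*

**Proof.** Put $\gamma=2\sinh z$, with $z\in[z_0,z_1]$, and $\Delta(z)=\sqrt{4+\gamma^2}\,s(\gamma)$. The logarithmic principal stretches are $(x_1,x_2,x_3)=(z,-z,t)$. Since $\sigma$ and $B$ are coaxial, the principal stresses satisfy $\sigma_1-\sigma_2=\sqrt{4+\gamma^2}\,\sigma_{12}$.

Clearly 2 implies 1. Assume 1. At fixed $t$, the energy is even and strictly convex in $z$, so $\Delta>0$. Since $\sigma_3\equiv0$, condition (2.1) gives $\Delta'=\sum_i\sigma_i'x_i'>0$. This is 3.

Assume 3. Fix $0<\zeta<z_0$, and take $f$ from (3.1) with $r=n$ and $\varrho=e^\zeta$. Put $\eta=1/n$ and $W=h(J)+\eta e^f+\mathrm{const}$, with $h$ to be determined. Then $E=A_1+A_2+A_3$, where $A_i=\exp(t+n(x_i-\zeta-t))$, and
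$$\sigma_i=h'(J)+e^{f-t}\big(A_i-(1-\eta)E+\eta\sinh t\big).\tag{4.3}$$
We use $y=A_1$ as the unknown in place of $t$:
$$t=\frac{z-\zeta-\eta\log y}{1-\eta},\qquad A_2=y\,e^{-2z/\eta},\qquad A_3=e^{t-\zeta/\eta}.$$
These expressions extend smoothly to $\eta=0$, where $A_2=A_3=0$.

The requirement $\sigma_1-\sigma_2=\Delta$ reads $e^{f-t}(y-A_2)=\Delta(z)$. At $\eta=0$ it becomes
$$y\,e^y=\Delta(z)\,e^{t-\cosh t},\qquad t=z-\zeta,$$
which has a unique, non-degenerate positive solution. The implicit function theorem gives smooth solutions for small $\eta$, and $t_\eta(z)\to z-\zeta$ in $C^1([z_0,z_1])$.

By (4.3), the condition $\sigma_3=0$ prescribes
$$h'\big(e^{t_\eta(z)}\big)=e^{f-t}\big((1-\eta)E-A_3-\eta\sinh t\big).$$
The right-hand side tends to $\Delta$ in $C^1([z_0,z_1])$. For large even $n$, this defines $h'$ on a compact interval $[J_0,J_1]\subset(1,\infty)$, with $h''>0$ and $h'\ge\Delta(z_0)/2$ there.

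At $F=\mathbb 1$ we have $A_i=e^{-n\zeta}$. The condition $\sigma(\mathbb 1)=0$ therefore prescribes a value $h'(1)$ that tends to zero. For large $n$, both prescriptions are met by a smooth increasing function $h'$ on $(0,\infty)$. The resulting energy is admissible by Lemmas 3.1 and 3.2. ∎

### 4.3. An energy that passes all plane tests

The following energy is of the known exponentiated type. What is new is its behavior in the ten tests that Proposition 4.1 leaves out.

**Theorem 4.4.** *For $\mu,\lambda>0$, the energy*
$$W(F)=\frac\lambda2\exp\Big(\frac\mu\lambda\big(\|F\|^2-3-2\log J\big)+J+\frac1J-2\Big)-\frac\lambda2\tag{4.4}$$
*is admissible, has Lamé constants $\mu$ and $\lambda$, and passes all 32 plane tests at all states (2.4).*

**Proof.** Put $m=\mu/\lambda$ and $k(t)=2\cosh t-2-2mt$. The exponent is $f=m(\operatorname{tr}e^{2X}-3)+k(t)$, and it satisfies the assumptions of Lemma 3.1. The stress $J\sigma=\frac\lambda2e^f(2mB+k'\mathbb 1)$ vanishes at $\mathbb 1$.

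With $\xi=\langle L,B\rangle$ and $\tau=\operatorname{tr}L$, differentiation gives
$$\frac{J\dot\sigma}{\mu e^f}=\dot B+(A_{11}\xi+A_{12}\tau)B+(A_{21}\xi+A_{22}\tau)\mathbb 1,\qquad A=\begin{pmatrix}2m&k'-1\\ k'&\dfrac{k''+k'^2-k'}{2m}\end{pmatrix}.$$
Here $\det A=k''$. Also $\det\operatorname{sym}A=k''-\frac14>0$, so $\operatorname{sym}A$ is positive definite. At $F=\mathbb 1$ the entries of $A$ sum to $1/m$, which gives the Lamé constants.

By Proposition 4.1, it remains to treat the three sets $I$ in (4.1). Let $M^0$ be the matrix of the map $L\mapsto\dot B$:
$$\dot B_{11}=2(L_{11}B_{11}+L_{12}B_{12}),\qquad \dot B_{22}=2L_{22}B_{22},$$
$$\dot B_{33}=2L_{33}B_{33},\qquad \dot B_{12}=(L_{11}+L_{22})B_{12}+L_{12}B_{22}.$$
In each case $\det M^0_I>0$. Let the two columns of $U$ consist of the $I$-components of $B$ and of $\mathbb 1$. Then $M_I$ is a positive multiple of $M^0_I+UAU^T$. Thus $\det M_I$ has the sign of
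$$d=1+\operatorname{tr}(AG)+k''\det G,\qquad G=U^T(M_I^0)^{-1}U .$$

For $I=\{12,33\}$, the matrix $M_I^0$ is positive and diagonal. Hence $G$ is symmetric and positive semi-definite, and $d\ge1$.

For $I=\{12,22,33\}$ and $I=\{11,12,33\}$, respectively, solving the linear systems gives
$$2G=\begin{pmatrix}(1+\rho)B_{22}+B_{33}&2-\rho\\2&B_{22}^{-1}+B_{33}^{-1}\end{pmatrix},\qquad \rho=\frac{B_{12}^2}{B_{22}^2},$$
$$2G=\begin{pmatrix}B_{11}+B_{33}&2\\2-\rho&(1+\rho)B_{11}^{-1}+B_{33}^{-1}\end{pmatrix},\qquad \rho=\frac{B_{12}^2}{B_{11}B_{22}-B_{12}^2}.$$
In both matrices, the product of the diagonal entries is at least $4+\rho$. Hence $\det G\ge\frac34\rho$. Moreover, replacing $2-\rho$ by $2$ produces a symmetric positive semi-definite matrix, so
$$\operatorname{tr}(AG)\ge-\tfrac\rho2\max(A_{12},A_{21})=-\tfrac\rho2k'.$$
Since $k''>\max(k',0)$, we obtain $d\ge1+\rho\,(\frac34k''-\frac12k')\ge1$. ∎

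## 5. True-shear-stress monotonicity in triple shear

We now consider the isochoric states
$$F=\begin{pmatrix}1&u&w\\0&1&v\\0&0&1\end{pmatrix},\qquad F^{-1}=\begin{pmatrix}1&-u&uv-w\\0&1&-v\\0&0&1\end{pmatrix},\tag{5.1}$$
and write $W=W(u,v,w)$. Since $L_{12}=\dot u$, $L_{23}=\dot v$ and $L_{13}=\dot w-v\dot u$,
$$\partial_uW=\sigma_{12}-v\sigma_{13},\qquad\partial_vW=\sigma_{23},\qquad\partial_wW=\sigma_{13}.\tag{5.2}$$

Throughout this section, $\psi(\gamma)=W(\gamma,0,0)$ is the energy in simple shear. By isotropy,
$$W(u,0,w)=\psi\big(\sqrt{u^2+w^2}\big),\qquad W(0,v,w)=\psi\big(\sqrt{v^2+w^2}\big).\tag{5.3}$$
Under rank-one convexity and TSTS-M⁺⁺, $\psi$ is convex and strictly increasing on $[0,\infty)$.

The idea is that the two conditions force $\psi$ to grow very rapidly, while monotonicity in triple shear forbids such growth.

**Lemma 5.1.** *If $W$ is rank-one convex and satisfies TSTS-M⁺⁺, then*
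$$\limsup_{\gamma\to\infty}\frac{\psi(2\gamma)}{\psi(\gamma)}=\infty .$$
*In particular, $\psi(\gamma)/\gamma\to\infty$.*

**Proof.** Suppose the ratio is bounded for large $\gamma$. Put $\omega(z,t)=W(\operatorname{diag}(e^z,e^{t-z},1))$, so that $\omega(z,0)=\psi(2\sinh z)$.

Fix $t>-\log2$ and let $z$ be large. This diagonal matrix has the same singular values as the matrix with rows $(e^t,\gamma,0)$, $(0,1,0)$, $(0,0,1)$, where
$$\gamma^2=(e^{2z}-1)(1-e^{2t-2z})\le e^{2z}.$$
The first row is the midpoint of $(1,2\gamma,0)$ and $(2e^t-1,0,0)$. Rank-one convexity gives $\omega(z,t)\le\frac12\psi(2e^z)+C_t$. Hence
$$Z(\alpha,t):=\limsup_{z\to\infty}\frac{\omega(z+\alpha,t)}{\omega(z,0)}\le Ce^{p|\alpha|}\qquad(t>-\log2),$$
with constants $C,p>0$ independent of $\alpha$ and $t$. By (C), $Z$ is a convex function of $e^t$ along every line $\alpha=\alpha_0+kt$.

Call a slope $k$ *good* if $Z(\alpha,t)\le Ce^{p|\alpha-kt|}$ for all $\alpha$ and all $t\ge0$. The slope $0$ is good. Let $k$ be good and $|k'-k|<1/p$. Along lines of slope $k'$, the function $Z$ is convex in $e^t$ and of order $o(e^t)$, so it is non-increasing. In particular $Z(\alpha,t)\le Z(\alpha-k't,0)$ for $t\ge0$, so $k'$ is good.

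By iteration, $Z$ is non-increasing in $t$ along lines of every slope. Thus $Z(\alpha,0)\le Z(0,-\frac12)\le C$ for all $\alpha$. But convexity of $\psi$ and $\psi(0)=0$ give $Z(\alpha,0)\ge e^\alpha$ for $\alpha\ge0$, a contradiction.

Finally, if the non-decreasing function $\psi(\gamma)/\gamma$ were bounded, the ratio would tend to $2$. ∎

**Theorem 5.2.** *Let $W$ be rank-one convex, for instance polyconvex, and satisfy TSTS-M⁺⁺. Then at least one of the following statements about pairs of states (5.1) is false.*

- *(M1) If the states have the same $\sigma_{12}$ and $\sigma_{13}$, and $v<\bar v$, then $\sigma_{23}\le\bar\sigma_{23}$.*
- *(M2) If the states have the same $\sigma_{23}$ and $\sigma_{13}$, and $u<\bar u$, then $\sigma_{12}\le\bar\sigma_{12}$.*

**Proof.** Assume that both hold.

*Step 0: preliminaries.* For $F\in\mathrm{SL}(3)$, let $\ell_+=\log\lambda_{\max}$ and $\ell_-=-\log\lambda_{\min}$, where $\lambda_{\max}$ and $\lambda_{\min}$ are the extreme singular values. The ordered logarithmic stretches are $(\ell_+,\ \ell_--\ell_+,\ -\ell_-)$. By (C), $W$ is a convex symmetric function of them, hence monotone under majorization. Therefore
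$$W(F)\ge\psi\big(2\sinh\min(\ell_+,\ell_-)\big).\tag{5.4}$$
Together with (5.1) and Lemma 5.1, this shows that $W$ is superlinear in $(u,w)$, locally uniformly in $v$. It is convex in $(u,w)$ by rank-one convexity. The same holds for $(v,w)$ at fixed $u$.

The function $W^\sharp(F)=W(F^{-1})$ on $\mathrm{SL}(3)$ satisfies $W^\sharp(u,v,w)=W(-v,-u,uv-w)$. By (5.2), its stresses $(\sigma_{12},\sigma_{13},\sigma_{23})$ equal $-(\sigma_{23},\sigma_{13},\sigma_{12})$ at the transformed state. Passing to $W^\sharp$ therefore exchanges (M1) with (M2) and $\ell_+$ with $\ell_-$. It preserves $\psi$ and all the properties just listed, which are the only ones used below.

*Step 1: two consequences of (M1).* Define
$$W^*(v;p,q)=\max_{u,w}\big(pu+qw-W(u,v,w)\big).$$
At a maximizer, $\sigma_{13}=q$ and $\sigma_{12}=p+vq$. The function $W^*$ is locally Lipschitz in $v$. Wherever $\partial_vW^*$ exists, it equals $-\sigma_{23}$ at any maximizer.

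Maximizers for $(v;\theta q,q)$ and for $(v+\theta;0,q)$ have the same $\sigma_{12}$ and $\sigma_{13}$. We apply (M1) and integrate over $v\in[0,v_0]$. For $v_0>0$ this yields
$$\theta\,\big[W^*(v_0;\theta q,q)-W^*(0;\theta q,q)-W^*(v_0+\theta;0,q)+W^*(\theta;0,q)\big]\ge0 .\tag{5.5}$$

For $q=0$, (M1) shows that $W^*(v;p,0)$ is concave in $v$. By convex duality in $u$,
$$\min_wW(u,v,w)=\sup_p\big(pu-W^*(v;p,0)\big)\quad\text{is convex in }(u,v).\tag{5.6}$$

*Step 2: the shape of a high sublevel set.* By Lemma 5.1, for each $j$ there are arbitrarily large $\gamma'$ with $\psi(2\gamma')\ge j^j\psi(\gamma')$. Splitting $[\gamma',2\gamma']$ into $j$ geometric parts, we find $\gamma_j\to\infty$ and $\Gamma_j=2^{1/j}\gamma_j$ with $\psi(\Gamma_j)\ge j\,\psi(\gamma_j)$. We suppress the index $j$, and all limits refer to $j\to\infty$. Put
$$\mathcal K=\{F\in\mathrm{SL}(3):W(F)\le\psi(\Gamma)\},\qquad r=\operatorname{arsinh}(\Gamma/2)=\log\gamma+o(1).$$
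The pairs $(\ell_+,\ell_-)$ attained on $\mathcal K$ form a convex set. By (5.4), $\min(\ell_+,\ell_-)\le r$ on this set.

By (5.6), $\mathcal K$ contains a state (5.1) with $v=\Gamma^{3/4}$ and $u=\Gamma-v$. At this state, $\ell_\pm\ge\log u=r-o(1)$. One of $|w|$ and $|uv-w|$ is at least $uv/2$, so $\max(\ell_+,\ell_-)\ge\frac32r$ for large $j$. Passing to a subsequence, and to $W^\sharp$ if necessary, we may assume $\ell_-\ge\frac32r$.

Let $(\ell_+',\ell_-')$ be any other attained pair. The combination $\frac34(\ell_+,\ell_-)+\frac14(\ell_+',\ell_-')$ has second entry at least $\frac98r$. Its first entry is therefore at most $r$, which gives $\ell_+'\le r+o(1)$. Thus $\lambda_{\max}\le(1+o(1))\gamma$ on $\mathcal K$. Looking at the first row and the third column of $F$, we conclude that the states (5.1) in $\mathcal K$ satisfy
$$u^2+w^2\le(1+o(1))\gamma^2,\qquad v^2+w^2\le(1+o(1))\gamma^2 .\tag{5.7}$$

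*Step 3: evaluation of (5.5).* Choose $q$ with $q\gamma=\sqrt{\psi(\gamma)\psi(\Gamma)}$. Then $\psi(\gamma)=o(q\gamma)$ and $q\gamma=o(\psi(\Gamma))$.

Fix $\theta\neq0$ and $\kappa>0$. For $|v|\le\gamma$ and large $j$, all maximizers of $W^*(v;\kappa\theta q,\kappa q)$ and $W^*(v;0,\kappa q)$ lie in $\mathcal K$. Indeed, the concave objective is at least $-\psi(\gamma)$ at $(u,w)=(0,0)$. On the boundary of the $v$-slice of $\mathcal K$ it is at most $O(q\gamma)-\psi(\Gamma)$, which is smaller.

Put $v_0=\frac35\gamma$. Using (5.7) and $W\ge0$ for upper bounds, and (5.3) for lower bounds, we get
$$\begin{aligned}
W^*(0;\kappa\theta q,\kappa q)&=\kappa q\gamma\big(\sqrt{1+\theta^2}+o(1)\big),\\
W^*(\theta;0,\kappa q)&=\kappa q\gamma\,(1+o(1)),\\
W^*(v_0+\theta;0,\kappa q)&=\kappa q\gamma\big(\tfrac45+o(1)\big).
\end{aligned}$$
We insert these in (5.5), with $\kappa q$ in place of $q$. Taking first $(\theta,\kappa)=(-3,1)$ and then $(\theta,\kappa)=(n,1/n)$ with $n=10^4$, we obtain
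$$W^*(v_0;-3q,q)\le q\gamma\big(\sqrt{10}-\tfrac15+o(1)\big),\tag{5.8}$$
$$W^*(v_0;q,q/n)\ge q\gamma\big(1-\tfrac1{5n}-o(1)\big).\tag{5.9}$$

*Step 4: contradiction.* Let $(u,w)$ be a maximizer in (5.9), and put $W_0=W(u,v_0,w)\ge0$. By (5.7) and (5.9),
$$\frac u\gamma-\frac{W_0}{q\gamma}\ge1-\frac6{5n}-o(1).$$
Using (5.7) again, for large $j$ we have
$$u\ge\Big(1-\frac2n\Big)\gamma,\qquad|w|\le\frac{2\gamma}{\sqrt n},\qquad W_0\le\frac{2q\gamma}n .$$
Conjugation by $\operatorname{diag}(-1,1,1)$ shows that $W(-u,v_0,-w)=W_0$. Hence
$$W^*(v_0;-3q,q)\ge3qu-qw-W_0\ge q\gamma\Big(3-\frac8n-\frac2{\sqrt n}\Big)>2.979\,q\gamma .$$
This contradicts (5.8), because $\sqrt{10}-\frac15<2.963$. ∎

**Corollary 5.3.** *If $W$ is strictly elliptic and satisfies TSTS-M⁺⁺, then the tests $(23,\{12,13\})$ and $(12,\{13,23\})$ both have a negative modulus at some state (5.1). No energy satisfying TSTS-M⁺⁺ passes all 192 tests at all states.*

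**Proof.** By strict ellipticity and superlinearity, the states (5.1) with given $(\sigma_{12},\sigma_{13})$ form a differentiable curve parametrized by $v\in\mathbb R$. Those with given $(\sigma_{13},\sigma_{23})$ form such a curve parametrized by $u$. The minors for $\{12,13\}$ and $\{13,23\}$ are positive, since the corresponding $L$ have rank one. Both moduli therefore have the sign of $\det M_{\{12,13,23\}}$. By Theorem 5.2, this minor is negative somewhere.

Now suppose that an energy with TSTS-M⁺⁺ passes all tests, so that all principal minors of $M$ are positive. For $L=g\otimes e_3$ and $L'=g'\otimes e_3$, the last term in (2.2) vanishes. Thus $M_{\{13,23,33\}}$ is symmetric, and hence positive definite. Every rank-one direction at every state takes this form after rotations of both configurations. So $W$ is strictly elliptic, and the first part gives a contradiction. ∎

**Remark 5.4.** The two tests are not unreasonable in themselves. A polyconvex neo-Hooke energy has $\sigma_{12}=\mu(u+vw)$, $\sigma_{13}=\mu w$ and $\sigma_{23}=\mu v$ on the states (5.1), and it passes both. It is the addition of TSTS-M⁺⁺ that forces the failure.

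Moreover, the strain at which failure sets in cannot be bounded independently of $W$. As $\lambda\to\infty$, the energy (4.4) converges on $\mathrm{SL}(3)$ to the neo-Hooke energy, locally uniformly with all derivatives. It therefore passes both tests on any given bounded set of states (5.1) once $\lambda/\mu$ is large.

## 6. Conclusion

Polyconvexity and TSTS-M⁺⁺ together do not guarantee that true stress increases with strain in homogeneous tests. With one shear plane, the defect can be avoided: the combination leaves exactly ten tests uncontrolled, and the energy (4.4) passes them all. With all three shear components it cannot be avoided, since every energy in the class fails. A solution of the Hauptproblem that retains TSTS-M⁺⁺ must therefore accept a decreasing true stress in some homogeneous test.

We have not decided whether an isotropic hyperelastic solid that violates TSTS-M⁺⁺ can pass all 192 tests.
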